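\documentclass[reqno,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{method}{Method}
\numberwithin{equation}{section}

\begin{document}

\title{Flat slow manifolds without blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give elementary proofs of the two main theorems of
Kristiansen's \emph{Blowup for flat slow manifolds}. They concern (a) the
regularization of a visible fold by $\tanh$ and (b) a model of aircraft
ground dynamics. In (a) the whole theorem follows from one identity, which
also corrects a constant and supplies a missing hypothesis. In (b) two
quadratic functions and Liouville's formula replace two successive blowups,
and the result holds for a larger range of initial conditions and parameters.
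\end{abstract}

\maketitle

\section{Introduction}
We consider planar slow-fast systems
\begin{align*}
 \dot u=\varepsilon F(u,v),\qquad \dot v=G(u,v),\qquad 0<\varepsilon\ll1.
\end{align*}
By Fenichel's theorem \cite{fen}, a compact arc of the critical manifold
$\{G=0\}$ on which $\partial_vG<0$ perturbs to a locally invariant curve,
$\mathcal O(\varepsilon)$-close to the arc and smooth in $\varepsilon$ to any
prescribed finite order. Such a curve is called a \textit{slow manifold}.
Where $\partial_vG$ vanishes to finite order, slow manifolds are usually
continued by blowup \cite{DR,KS}. The critical manifold is called
\textit{flat} if instead $\partial_vG$ decays exponentially along an unbounded
branch. No choice of blowup weights compensates for such a decay.

Kristiansen \cite{K} overcame this by adding the exponential as a new variable
and blowing up the extended system. The idea was later applied to other
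oscillators in \cite{JKSW}. The reference \cite{K} has two main results, each
stating that a transition map contracts exponentially onto a slow manifold.
(We refer throughout to the arXiv version.)

The first, \cite[Theorem 3.5]{K}, treats a visible fold of a piecewise smooth
(PWS) system regularized by $\tanh$. Regularization functions that are
eventually constant, or that converge algebraically, are studied in \cite{BS}
and \cite{K2}; both classes exclude $\tanh$. The proof in \cite{K} passes
through three blowup charts, using center manifolds and Fenichel's normal
form. In \cite[Appendix B]{K} the position of the slow manifold is also found
by integrating the equation in terms of the error function. That computation
is the closest earlier argument to ours, and the observation that the equation
is solvable belongs to it. It does not treat the transition map.

The second, \cite[Theorem 4.1]{K}, treats large canard orbits in the aircraft
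model of Rankin, Desroches, Krauskopf and Lowenberg \cite{RDKL}; see \cite{Qin}
for a later study of the canard explosion in this model. Here no explicit
solution is available. The proof in \cite{K} compactifies the plane, adds a
variable and blows up twice. It separates three cases, one requiring a delayed
loss of stability and another four charts, and it takes the passage to the
fold from \cite{KS}. We know of no other proof.

\subsection{Overview}
Our observation is that the flat term has two roles. It is responsible for the
divergence of the vector field, and it is also all that prevents a certain
energy from being conserved. This suggests the following.
\begin{method}\label{method}
To estimate a transition map near a flat critical manifold:
\begin{itemize}
 \item[Step 1:] Check that orbits reach the target section, with a transverse
 speed bounded below by a power of $\varepsilon$.
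 \item[Step 2:] Take a first integral $E$ of the system in which the flat term
 is replaced by a constant. Bound $\dot E$ by the divergence, so that an
 increase of $E$ forces a large negative divergence integral.
 \item[Step 3:] Apply Liouville's formula.
\end{itemize}
\end{method}
The tools are classical. Energy estimates of this kind go back to Li\'enard
and to Levinson and Smith \cite{LS}, canards were studied without blowup in
\cite{Eck}, and divergence integrals are the standard measure of contraction
along canard cycles \cite{DR,DDR}. Our contribution is the choice of two
functions for which no division into cases is needed.

In section \ref{sec.tanh} we prove \cite[Theorem 3.5]{K}, with two necessary
corrections. There the equation for $E$ separates, and the three steps reduce
to one identity. In section \ref{sec.air} we prove \cite[Theorem 4.1]{K} by
Method \ref{method}. No result of \cite{K} is used, and Fenichel's theorem
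serves only to define the slow manifolds in the statements.

\section{The visible fold regularized by $\tanh$}\label{sec.tanh}
\subsection{Setup}
The PWS system consists of $X^+=(1,2x)$ on $y>0$ and $X^-=(0,1)$ on $y<0$. Its
regularization is
\begin{align*}
 X_\varepsilon=\tfrac12\left(1+\tanh(y/\varepsilon)\right)X^+
 +\tfrac12\left(1-\tanh(y/\varepsilon)\right)X^-.
\end{align*}
Since $\dot x>0$, the orbits are the solutions of
\begin{align}
 \frac{dy}{dx}=2x+e^{-2y/\varepsilon}.\label{eq.ode}
\end{align}
In the variables $(x,\hat y)=(x,y/\varepsilon)$ the system is slow-fast, with
the flat attracting critical manifold $2x+e^{-2\hat y}=0$. A slow manifold is
therefore a solution $y=\varepsilon\hat y(x,\varepsilon)$ of \eqref{eq.ode}
over a compact interval in $x<0$, with $\hat y$ smooth up to $\varepsilon=0$.
We fix one and extend it by the forward flow.

\subsection{Main result}
\begin{theorem}\label{thm.tanh}
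Let $\theta>0$. The slow manifold meets $\{x=\theta\}$ at the height
\begin{align*}
 y_\theta(\varepsilon)=\theta^2+\varepsilon\left(\frac14
 \ln\frac{2\pi}{\varepsilon}+R(\sqrt\varepsilon)\right),
\end{align*}
where $R$ is smooth and $R(\sqrt\varepsilon)=\mathcal O(e^{-c/\varepsilon})$
for some $c>0$. If $\rho>0$ and $0<\nu<\rho^2$, then the transition map
$P_\varepsilon$ from $\{x=-\rho,\ y\le\nu\}$ to $\{x=\theta\}$ satisfies,
uniformly in $y$ and for some $c>0$,
\begin{align*}
 P_\varepsilon(y)=y_\theta(\varepsilon)+\mathcal O(e^{-c/\varepsilon}),\qquad
 P_\varepsilon'(y)=\mathcal O(e^{-c/\varepsilon}).
\end{align*}
\end{theorem}

\begin{remark}
The statement in \cite[Theorem 3.5]{K} has $\pi/2$ in place of $2\pi$. This is
a slip: \cite[Appendix B]{K} also obtains $2\pi$. It also omits the condition
$\nu<\rho^2$, which cannot be dropped, because \eqref{eq.P} below gives
$P_\varepsilon'(\rho^2)\sim\sqrt{\varepsilon/(2\pi)}$.
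\end{remark}

\subsection{Proof of Theorem \ref{thm.tanh}}
The first integral of $X^+$ is $E=y-x^2$, and \eqref{eq.ode} is equivalent to
\begin{align}
 \frac{d}{dx}\,e^{2E/\varepsilon}
 =\frac2\varepsilon\,e^{-2x^2/\varepsilon}.\label{eq.identity}
\end{align}
The right hand side is positive, so solutions exist for all larger $x$. Its
integral over $\mathbb R$ is $\sqrt{2\pi/\varepsilon}$. Integrating from
$-\rho$ to $\theta$ and taking logarithms gives
\begin{align}
 P_\varepsilon(y)&=\theta^2+\frac\varepsilon4\ln\frac{2\pi}{\varepsilon}
 +\frac\varepsilon2\ln(1+r),\label{eq.P}\\
 r&=\sqrt{\frac{\varepsilon}{2\pi}}\,e^{2(y-\rho^2)/\varepsilon}
 -\tau(\rho/\sqrt\varepsilon)-\tau(\theta/\sqrt\varepsilon),\nonumber
\end{align}
where $\tau(d)=\sqrt{2/\pi}\int_d^\infty e^{-2\xi^2}d\xi\le e^{-2d^2}$ for
$d\ge0$. For $y\le\nu<\rho^2$, both $r$ and $\partial_yr$ are
$\mathcal O(e^{-c/\varepsilon})$.

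The slow manifold passes through a point
$(-\rho_0,\varepsilon\hat y(-\rho_0,\varepsilon))$ with $\rho_0>0$ fixed.
Applying \eqref{eq.P} to this point gives the formula for $y_\theta$, with
$R=\frac12\ln(1+r)=\mathcal O(e^{-c/\varepsilon})$. As a function of
$\sigma=\sqrt\varepsilon$, $R$ is as smooth as $\hat y$, since
$e^{-2d^2/\sigma^2}$ and $\tau(d/\sigma)$ extend smoothly by zero to
$\sigma=0$ when $d>0$. The estimates on $P_\varepsilon$ now follow from
\eqref{eq.P}.\qed

\begin{remark}
Integrating \eqref{eq.identity} from $x=-\infty$ with initial value $0$ gives
$e^{2\hat y}=2\int_0^\infty e^{4x\xi-2\varepsilon\xi^2}d\xi$. This is the slow
manifold selected in \cite[Appendix B]{K}. It is $C^\infty$ on $x<0$,
$\varepsilon\ge0$, so for this choice $R$ is $C^\infty$.
\end{remark}

\section{Large canards in the aircraft model}\label{sec.air}
\subsection{Setup}
As in \cite{K}, we reverse time in the model of \cite{RDKL} and study
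\begin{align}
 \dot u=\varepsilon(\alpha-v),\qquad \dot v=u+(v-a)e^{bv},\label{eq.air}
\end{align}
with $a\in\mathbb R$ and $b>0$ fixed. The critical manifold $u=(a-v)e^{bv}$
has a fold at
\begin{align*}
 v_f=a-b^{-1},\qquad u_f=b^{-1}e^{bv_f}.
\end{align*}
Its branch $S$ in $v<v_f$ is attracting, and flat as $v\to-\infty$. We fix a
slow manifold $S_\varepsilon$ obtained from a compact arc of $S$.

\subsection{Main result}
\begin{theorem}\label{thm.air}
Let $0<\nu<u_f$. There is a $c>0$ such that the following holds for
$0<\varepsilon\ll1$, uniformly in
\begin{align}
 |\alpha-v_f|\le\frac{\sqrt\varepsilon}{8b^2u_f}.\label{eq.alpha}
\end{align}
The forward flow of $S_\varepsilon$ first meets $\{v=v_f\}$ at a point
$u_\varepsilon=u_f+\mathcal O(\varepsilon)$. Every orbit starting in
$\Gamma=\{|u|\le\nu,\ v=v_f\}$ enters $v<v_f$ and returns to $\{v=v_f\}$. The
first return map satisfies, uniformly on $\Gamma$,
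\begin{align*}
 P_\varepsilon(u)=u_\varepsilon+\mathcal O(e^{-c/\varepsilon}),\qquad
 P_\varepsilon'(u)=\mathcal O(e^{-c/\varepsilon}).
\end{align*}
\end{theorem}

\begin{remark}
In \cite[Theorem 4.1]{K} it is assumed that $v_f<0$, that $\nu$ is small and
that $\alpha-v_f=\mathcal O(\varepsilon)$, and the result is written in the
chart $(x,y)=(-u/v,-1/v)$ after a positive rescaling of time. This chart
contains our orbit segments, and on $\{v=v_f\}$ the coordinate $x$ is a
constant multiple of $u$. Hence Theorem \ref{thm.air} contains that result.
\end{remark}

\subsection{Normalized equations}
Put
\begin{align*}
 s=b(v_f-v),\qquad z=u/u_f,\qquad \mu=\varepsilon/(bu_f)^2,\qquad
 \delta=b(\alpha-v_f),
\end{align*}
and use $bu_ft$ as the new time. Then \eqref{eq.air} becomes the vector field
\begin{align}
 X:\qquad \dot s=h(s)-z,\qquad \dot z=\mu(s+\delta),\qquad\text{where}\quad
 h(s)=(1+s)e^{-s},\label{eq.X}
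\end{align}
and \eqref{eq.alpha} becomes $|\delta|\le\sqrt\mu/8$. The section is $\{s=0\}$,
the fold is $(s,z)=(0,1)$, and $\operatorname{div}X=-se^{-s}$. For $s\ge0$ we
have $1-s^2\le h\le1$; in particular, solutions exist as long as $s\ge0$. The
speed $w=-\dot s=z-h(s)$ towards the section satisfies
\begin{align}
 \dot w=\mu(s+\delta)-se^{-s}w.\label{eq.w}
\end{align}
We follow all orbits that start in the rectangle
\begin{align*}
 D=\{(s,z)\,\vert\ 0\le s\le L,\ |z|\le1-4m\}.
\end{align*}
Here $m\in(0,\frac14)$ and $L\ge1$ are fixed so that $D$ contains $\Gamma$, the
point $(L,h(L))$ and, for small $\mu$, a point of $S_\varepsilon$. This is
possible because $\nu<u_f$ and $0<h(s)<1$ for $s>0$. From now on $\mu$ is
sufficiently small, depending only on $m$ and $L$.

\subsection{Proof of Theorem \ref{thm.air}}
We go through the steps of Method \ref{method}.

\subsection*{Step 1}
As long as $0\le s\le\sqrt\mu$ and $|z|\le1-3m$, we have $\dot s\ge m$ and
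$|\dot z|\le2\mu^{3/2}$. An orbit from $D$ therefore leaves the strip
$0\le s<\sqrt\mu$ within time $\sqrt\mu/m$, while $z$ changes by at most
$2\mu^2/m<m$. So at the first time $t_0\ge0$ with $s\ge\sqrt\mu$,
\begin{align}
 \sqrt\mu\le s(t_0)\le L,\qquad |z(t_0)|\le1-3m.\label{eq.t0}
\end{align}

\begin{lemma}\label{lem.return}
The orbit reaches $\{s=0\}$ at a first time $T>t_0$, and on $[t_0,T]$
\begin{align}
 w\le\mu/3\quad\Longrightarrow\quad s\ge\sqrt\mu/4\quad\text{and}\quad
 \dot w\ge\mu^{3/2}/4.\label{eq.push}
\end{align}
In particular $w(T)>\mu/3$.
\end{lemma}
\begin{proof}
Let $w_+=\max(w,0)$ and consider, on $s\ge0$, the $C^1$ function
\begin{align*}
 V=w_+^2+\frac\mu2(s+2\delta)^2.
\end{align*}
Since $s+2\delta\ge-\sqrt\mu/4$, we have
\begin{align}
 V-w_+^2\ge\mu^2/8\quad\Longrightarrow\quad s+2\delta\ge\sqrt\mu/2.
 \label{eq.sign}
\end{align}
By \eqref{eq.w},
\begin{align*}
 \dot V=sw(\mu-2e^{-s}w)\quad\text{for }w\ge0,\qquad
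 \dot V=-\mu(s+2\delta)w\quad\text{for }w\le0.
\end{align*}
Thus $\dot V\ge0$ wherever $\mu^2/8\le V\le\mu^2/4$: in the first case because
$w\le\mu/2$, in the second by \eqref{eq.sign}. By \eqref{eq.t0},
$V(t_0)\ge\frac{9}{32}\mu^2>\mu^2/4$. Hence $V\ge\mu^2/4$ from $t_0$ on, as
long as $s\ge0$.

If $w\le\mu/3$ at such a time, then $V-w_+^2\ge\frac5{36}\mu^2>\mu^2/8$. So
\eqref{eq.sign} gives $s\ge\sqrt\mu/4$, and \eqref{eq.w} gives
$\dot w\ge\frac\mu2(s+2\delta)\ge\mu^{3/2}/4$. This is \eqref{eq.push}. It
shows that $w$ exceeds $\mu/3$ after a finite time, before $s$ can vanish, and
then stays above $\mu/3$. From then on $\dot s\le-\mu/3$, so $s$ reaches $0$.
\end{proof}

\subsection*{Step 2}
If $h$ is replaced by the constant $m$, then \eqref{eq.X} is a harmonic
oscillator with energy
\begin{align*}
 E=(z-m)^2+\mu(s+\delta)^2.
\end{align*}
Let $t_1\in(t_0,T]$ be the first time after $t_0$ at which $s=|\delta|$.

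\begin{lemma}\label{lem.div}
Every orbit from $D$ satisfies
$\displaystyle\int_0^Tse^{-s}\,dt\ge\frac{m}{4\mu\ln(1/m)}$.
\end{lemma}
\begin{proof}
By \eqref{eq.t0}, $E(t_0)\le(1-2m)^2+\mu(L+1)^2$. At $t_1$ we have
$\dot s\le0$, so $z\ge h(|\delta|)\ge1-\mu$ and $E(t_1)\ge(1-m-\mu)^2$. Since
$(1-m)^2-(1-2m)^2>m$, it follows that $E(t_1)-E(t_0)\ge m$ for small $\mu$.

The inequality $me^s=e^{s+\ln m}\ge1+s+\ln m$ gives $h(s)-m\le e^{-s}\ln(1/m)$.
On $[t_0,t_1]$ we also have $0\le s+\delta\le2s$. Therefore
\begin{align*}
 \dot E=2\mu(s+\delta)(h(s)-m)\le4\mu\ln(1/m)\,se^{-s}
\end{align*}
on this interval. Integrate, and use $se^{-s}\ge0$ on the rest of $[0,T]$.
\end{proof}

\subsection*{Step 3}
Let $\varphi_t$ be the flow of $X$ and write $\varphi_{T(p)}(p)=(0,Z(p))$ for
$p\in D$. The orbit has $s>0$ on $(0,T)$ and is transverse to $\{s=0\}$ at
time $T$, and also at time $0$ if it starts there. Hence $T$ and $Z$ are
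smooth on $D$. Differentiate the definition of $Z$ in a direction $\xi$ and
take the determinant with $X(\varphi_T(p))=D\varphi_T\,X(p)$. The term
containing $dT$ drops out, and Liouville's formula for $\det D\varphi_T$ gives
\begin{align*}
 -w(T)\,dZ(\xi)=\det\left(X(p),\xi\right)
 \exp\left(-\int_0^Tse^{-s}\,dt\right).
\end{align*}
Since $X$ is bounded on $D$, Lemmas \ref{lem.return} and \ref{lem.div} imply
$\nabla Z=\mathcal O(e^{-c/\varepsilon})$ for some $c>0$. As $D$ is a fixed
rectangle, $Z$ is constant on $D$ up to $\mathcal O(e^{-c/\varepsilon})$. Now
$u_fZ$ equals $P_\varepsilon$ on $\Gamma$ and $u_\varepsilon$ on
$S_\varepsilon\cap D$. This proves both estimates on $P_\varepsilon$.

It remains to show that $u_\varepsilon=u_f+\mathcal O(\varepsilon)$, and for
this it is now enough to check that $Z-1=w(T)$ is $\mathcal O(\mu)$ on a single
orbit. Take the orbit from $(L,h(L))$, for which $t_0=0$ and $w(0)=0$. By
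\eqref{eq.push}, $w\ge0$ and hence $s\le L$ on $[0,T]$. On $[0,t_1]$, equation
\eqref{eq.w} gives $\dot w\le s(2\mu-e^{-L}w)$, so $w\le2e^L\mu$. On $[t_1,T]$
we have $s\le|\delta|$, so $w>\mu/3$ and $\dot w\le2\mu|\delta|$. This interval
thus has length at most $3|\delta|/\mu$, and on it $w$ grows by at most
$6\delta^2\le\mu$. Hence $0<w(T)\le(2e^L+1)\mu$.\qed

\section{Conclusion}
In both examples the contraction can be obtained without knowing how an orbit
approaches the flat manifold. Canards with and without head, which are
analyzed separately in \cite{K}, are covered by the same inequality for
$\dot E$. The blowup analysis retains two advantages: it describes the geometry
of the transition between these canards, and it is not confined to the plane,
where the divergence alone determines the contraction.

\end{document}
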